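# Metric Balls of Arbitrary Radius in Grassmann Manifolds and Quantization Bounds at All Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the volume of a chordal ball in the real or complex Grassmann manifold $\mathcal G_{n,p}$ up to a factor $1+o(1)$ as the dimension of the manifold grows. The radius is arbitrary, and no relation between $n$ and $p$ is assumed. Earlier closed forms cover radii at most one, or give only the exponential order of the volume, or have additive error. For large $p$, the complex small-ball formula of Dai, Liu and Rider is shown to remain accurate precisely until the squared radius approaches $p(n-p)/(\sqrt p+\sqrt{n-p})^2$. For both fields, elementary formulas are obtained on the two sides of this threshold, together with the transition profile between them. Sphere packing bounds at all distances and distortion rate bounds at all rates follow.

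## I. Introduction

Let $\mathcal G_{n,p}(\mathbb L)$ be the manifold of $p$-dimensional subspaces of $\mathbb L^n$, with invariant probability measure $\mu$. Put $\beta=1$ for $\mathbb L=\mathbb R$ and $\beta=2$ for $\mathbb L=\mathbb C$. Passing to orthogonal complements, we may assume $p\le n/2$. Write
$$m=n-p,\qquad a=m-p,\qquad \alpha=\beta/2,\qquad t=\beta pm .$$
The real dimension of the manifold is $t$. Two planes with principal angles $\theta_i$ have squared chordal distance $T=\sum_{i=1}^p x_i$, where $x_i=\sin^2\theta_i$. If one plane is uniformly distributed, the density of $(x_i)$ on $[0,1]^p$ is proportional to [2]
$$\prod_{i<j}|x_i-x_j|^\beta\prod_i x_i^{\alpha(a+1)-1}(1-x_i)^{\alpha-1}.\tag{1}$$
A ball of radius $\delta$ thus has volume $\mu(B(\delta))=V(\delta^2)$, where $V(r)=\Pr(T\le r)$. This function governs the sphere packing bounds. It also governs the distortion rate function $D^*(K)$, the least mean squared distance from a uniform plane to a code of size $K$.

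Dai, Liu and Rider [1], [2] proved that, for fixed $n,p$ and $\delta\to0$,
$$\mu(B(\delta))\sim c\,\delta^t,\qquad c=\frac1{\Gamma(t/2+1)}\prod_{i=1}^p\frac{\Gamma(\alpha(n-i+1))}{\Gamma(\alpha(p-i+1))},\tag{2}$$
with equality when $\mathbb L=\mathbb C$ and $\delta\le1$. The diameter of the manifold, however, is $\sqrt p$.

Several works treat larger balls. For fixed $p$, the exponential order of the volume is found in [3], [4]. Exact representations through determinants, Pfaffians or recurrences, whose size grows with $p$, appear in [5]–[7]. A Gaussian approximation with additive error is given in [5]. In the language of quantum transport, a Coulomb gas calculation [8] gives the exponent for $n=2p$ and locates a phase transition.

Related results concern the Laplace transform of $T$. In the complex case this transform is, up to a power, the distribution function of the largest eigenvalue of a Wishart matrix. Its lower tail is analyzed for fixed $a$ in [9], [10], and off-critical expansions for general $\beta$-ensembles are proved in [11]. The Tracy–Widom law for trace-normalized Wishart matrices [12] essentially contains the complex cases of (10) and (11) below when $n/p$ converges.

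This paper gives the volume itself with vanishing relative error, for every radius, every growth of $(n,p)$, and both fields. Section II states the formulas, and Sections III and IV apply them. The proofs are in the appendices.

Throughout, $A\sim B$ means $A/B\to1$. We write $A\lesssim B$ for $A=O(B)$, and $A\asymp B$ when this holds in both directions.

## II. Metric Balls of Arbitrary Radius in $\mathcal G_{n,p}(\mathbb L)$

Set $\nu=2-\beta$ and
$$k=p-\nu,\quad l=m-\nu,\quad N=k+l,\quad h=\sqrt{kl},\quad z_*=N+2h,\quad \Delta=(z_*^2/h)^{1/3}.\tag{3}$$
There are three ranges of radii, and each has its own functions.

*Near the threshold.* Let $q>0$ be the Hastings–McLeod solution of $q''=\xi q+2q^3$. It satisfies $q\sim\mathrm{Ai}$ at $+\infty$ and $q^2=\frac{|\xi|}2(1+O(|\xi|^{-3}))$ at $-\infty$ [13], [14]. The Tracy–Widom distribution is $F_2(\xi)=\exp\left(-\int_\xi^\infty(u-\xi)q(u)^2du\right)$. Let $f$ be the solution of
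$$4f''=(\xi+3q^2)f,\qquad f(-\infty)=0,\qquad f(\xi)\sim\xi^{-1/4}e^{\xi^{3/2}/3}\quad(\xi\to+\infty).\tag{4}$$
Appendix C shows that $f$ exists and is positive.

*Below the threshold.* For $z\ge z_*$, define $\omega\in(0,1]$ by $z=N+h(\omega+1/\omega)$, and put
$$\Psi(\omega)=\left(1+\omega\sqrt{l/k}\right)^{p/2}\left(1+\omega\sqrt{k/l}\right)^{m/2}e^{-h\omega/2}.\tag{5}$$

*Above the threshold.* For $\kappa\in[N,z_*)$, put
$$w=\frac a\kappa,\quad g=\frac{1-w^2}4,\quad z=\frac{\kappa-N}{2g},\quad \varepsilon=\kappa-z,\quad \bar\varepsilon=\varepsilon+4zg,\tag{6}$$
$$\tau=g(\varepsilon+zg)+\nu\left(1-g-\frac{2g\sqrt\varepsilon}{\sqrt\varepsilon+\sqrt{\bar\varepsilon}}\right),\tag{7}$$
$$\Pi=\Big(\frac{\kappa-a}{2k}\Big)^{k^2}\Big(\frac{\kappa+a}{2l}\Big)^{l^2}\Big(\frac N\kappa\Big)^{N^2/2}\Big(\frac{h^2}{Ng\varepsilon}\Big)^{1/8}\Big(\frac{Nh^2}{\kappa^2g\bar\varepsilon}\Big)^{1/24},\tag{8}$$
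$$\Upsilon=\Big(\frac{N^2}{\varepsilon\bar\varepsilon}\Big)^{1/4}\Big(\frac{4gN^3}{h^2(\sqrt{\bar\varepsilon}+\sqrt\varepsilon)^2}\Big)^{N/4}\Big(\frac kl\cdot\frac{\sqrt{\bar\varepsilon}+w\sqrt\varepsilon}{\sqrt{\bar\varepsilon}-w\sqrt\varepsilon}\Big)^{a/4}.\tag{9}$$
Let $\Phi$ be the standard normal distribution function.

**Theorem 1.** *Let $p\to\infty$, and let $n\ge2p$ and $\delta\in(0,\sqrt p\,]$ vary arbitrarily. Put $\xi=(pm/\delta^2-z_*)/\Delta$.*

*(i) If $\xi\to+\infty$, then, with $z=pm/\delta^2$,*
$$\mu(B(\delta))\sim c\,\delta^t\left(\frac{\Psi(\omega)\,e^{-\omega^2/4}}{\sqrt{1-\omega^2}}\right)^{\nu}.\tag{10}$$

*(ii) If $\xi$ is bounded, then, with $z=pm/\delta^2$,*
$$\frac{\mu(B(\delta))}{c\,\delta^t}\sim\begin{cases}F_2(\xi),&\mathbb L=\mathbb C,\\[4pt] \Psi(1)\sqrt{\dfrac{h\Delta}{2z_*}}\,\Big(\dfrac z{z_*}\Big)^{N/4}e^{-(z-z_*+1)/4}\sqrt{F_2(\xi)}\,f(\xi),&\mathbb L=\mathbb R.\end{cases}\tag{11}$$

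*(iii) If $\xi\to-\infty$, let $\kappa\ge N$ be the smallest value for which $\tau\le\delta^2$. Then*
$$\mu(B(\delta))\sim\Pi^{\alpha}\,\Upsilon^{\nu}\,\Phi\left(\sqrt\alpha\left[\frac{\delta^2-\tau}g-\frac{\kappa-N}2\right]\right).\tag{12}$$

In (iii), either $\tau=\delta^2$, or $\kappa=N$ and $\Pi=\Upsilon=1$. The proof occupies Appendices A–D.

The case of bounded $p$ is simpler. Let $(v_1,\dots,v_p)$ have density proportional to $\prod_{i<j}|v_i-v_j|^\beta e^{-\beta|v|^2/4}$ on the hyperplane $\sum v_i=0$, and put
$$G(u)=\mathrm E\Big[\prod_i(u-v_i)^{\alpha-1};\ \max_i v_i<u\Big].$$

**Theorem 2.** *For fixed $p$ and $n\to\infty$, uniformly in $0<\delta\le\sqrt p$,*
$$\mu(B(\delta))\sim\frac{ct}2\int_0^{\delta^2}r^{t/2-1}\Big(\frac r{p\sqrt m}\Big)^{p(\alpha-1)}G\Big(\sqrt m\,\frac{p-r}r\Big)\,dr.\tag{13}$$

*Proof.* Substitute $x_i=\frac rp(1+v_i/\sqrt m)$ in (1). This gives (13) exactly, except that the Gaussian weight is replaced by $\prod_i(1+v_i/\sqrt m)_+^{\alpha(a+1)-1}$. The constant is fixed by (2).

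This weight converges locally uniformly to $e^{-\beta|v|^2/4}$. For large $m$ it is at most $e^{-2c'|v|^2}$, with $c'=c'(p)>0$ small, because $\sum v_i=0$ and $\ln(1+u)\le u-u^2/(2p^2)$ on $(-1,p-1]$. The two weights therefore differ by $o(1)e^{-c'|v|^2}$.

It remains to see that changing the Gaussian variance changes $G(u)$ by a bounded factor, uniformly in $u>0$. For bounded $u$, the domain of integration is a bounded simplex. As $u\to\infty$, $G(u)\sim u^{p(\alpha-1)}$ for any variance, since the singularities are integrable and the region $\max v_i>u/2$ contributes an exponentially small amount. ∎

Every sequence with $t\to\infty$ has a subsequence covered by Theorem 1 or Theorem 2, so no regime is left out.

**Example 1.** Let $\mathbb L=\mathbb C$ and $p\to\infty$. Rescaling (1) shows that $V(r)/r^{t/2}$ is nonincreasing. By (10) and (11), the formula $c\delta^t$ of [1] is therefore asymptotically correct *if and only if* $\xi\to+\infty$. The threshold $\delta^2=pm/z_*$ is always at least $p/4$. The real case is different: for bounded $\delta$, (10) gives $\mu(B(\delta))\sim c\delta^te^{\delta^2/2}$.

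**Example 2.** Let $\mathbb L=\mathbb C$, $n=2p$ and $\delta^2=p(2-u)/4$, where $u\ge0$ and $p^{2/3}(1-u)\to\infty$. Then $\kappa=N(1+u)$, and (12) becomes
$$\mu(B(\delta))\sim(1-u^2)^{-1/8}\,\Phi(-pu).$$
This recovers the Gaussian approximation of [5] as $u\to0$ and supplies the factor that it misses elsewhere.

## III. Quantization Bounds at All Rates

Let $\mathcal V(\delta)$ denote the applicable volume formula from (10)–(13).

**Corollary 1.** *Let $t\to\infty$, with $\delta$ arbitrary. Some code with minimum distance at least $\delta$ has size at least $(1-o(1))/\mathcal V(\delta)$. Every such code has size at most $(1+o(1))/\mathcal V(\delta/2)$.*

*Proof.* The balls of radius $\delta$ about a maximal code cover the manifold. The open balls of radius $\delta/2$ about any such code are disjoint. ∎

**Theorem 3.** *Let $p\to\infty$ and $K\to\infty$ at any speeds, with $n\ge2p$. Define $r_K$ by $V(r_K)=1/K$. Let $z$ be the value attached to $\delta^2=r_K$ in Theorem 1, and put $s=\alpha z$. Then*
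$$r_K-\frac{1+o(1)}s\le D^*(K)\le r_K-\frac{\gamma_E+o(1)}s,\tag{14}$$
*where $\gamma_E$ is Euler's constant. The same bounds hold with $r_K$ replaced by any $\delta^2$ for which $K\mathcal V(\delta)\to1$.*

The proof, in Appendix E, uses the ball and random-code arguments of [1].

In the complex case (i), (14) agrees with the bounds of [1, Theorem 2] up to a factor $1+o(1/t)$. For $n=2p$, Stirling's formula gives $\ln c=-p^2(\ln(p/4)+\frac12+o(1))$. Those bounds thus hold to this accuracy as soon as $\liminf p^{-2}\ln K>\frac12$. The restriction $r_K\le1$ would require $\ln K\ge(1-o(1))p^2\ln p$.

## IV. Application to MIMO Systems with Limited Feedback

Consider $n$ transmit antennas, $p$ active beams and $R_{\rm fb}$ feedback bits. The information rate approximation in [1, Section IV] depends on the feedback only through $\eta_{\sup}=1-D^*(2^{R_{\rm fb}})/p$.

Take $n=2p$ and $R_{\rm fb}\ln2=\rho p^2$ with $\rho>0$ fixed. The small-ball formula does not apply in this regime. Theorem 3 determines $\eta_{\sup}$ within $O(p^{-2})$, and its limit is
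$$\tfrac12+\sqrt{\rho/8}\quad(\rho\le\tfrac12),\qquad\qquad 1-\tfrac14e^{1/2-\rho}\quad(\rho\ge\tfrac12).$$

## V. Conclusion

The volume of a chordal ball in a high-dimensional real or complex Grassmann manifold has been determined with vanishing relative error at every radius. This identifies the range of validity of the small-ball formula and extends the associated quantization bounds to all rates. Explicit convergence rates, and balls whose center has a different dimension, are not treated here.

## Appendix A. Exact Identities

Let $M_\beta(z)=\mathrm Ee^{-\alpha zT}$, and let $\mathrm E_z$ denote expectation under (1) reweighted by $e^{-\alpha zT}/M_\beta(z)$. By (2),
$$L_\beta(z):=\frac{(\alpha z)^{t/2}M_\beta(z)}{c\,\Gamma(t/2+1)}\longrightarrow1\qquad(z\to\infty).\tag{15}$$
Put $A=\sum x_i(1-x_i)$ and $S=\alpha(pm-nT-zA)$. Integration by parts in (1), as in Aomoto's argument [15], gives
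$$\mathrm E_z\Big[\sum_i x_i(1-x_i)\partial_i\varphi\Big]=-\mathrm E_z[S\varphi]\tag{16}$$
for smooth $\varphi$. In particular, $z\mathrm E_zA=pm-n\mathrm E_zT$.

From now on, $M$ and $L$ without subscript are these functions for the *complex* manifold $\mathcal G_{N,k}(\mathbb C)$. Its variables are written $\tilde x_i,\tilde T,\tilde A$. Define
$$H=zL'/L=h^2-z\mathrm E_z\tilde T,\qquad y=-H'=\mathrm E_z\tilde T-z\,\mathrm{Var}_z\tilde T .$$
The next lemma reduces the real case to the complex one. Its first step is a version of the known relation between skew-orthogonal and orthogonal polynomials [16].

**Lemma 1.** *Let $\beta=1$, $p\ge2$, and $j=N+z-2z(\mathrm E_zT-\mathrm E_z\tilde T)$. Then*
$$4zj'+j^2=\Omega:=(z-N)^2-4h^2+4H+12zy,\tag{17}$$
$$\ln M_1(z)=\tfrac12\ln M(z)+\int_0^z\frac{j-N-z}{4z}\,dz.\tag{18}$$

*Proof.* We first show that $\mathcal P(u)=\mathrm E_z\prod_i(u-x_i)$ is orthogonal, for the weight $u^ae^{-zu}$ on $[0,1]$, to every nonzero polynomial $Q$ of degree at most $p-2$.

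Put $\varpi(u)=u^{(a-1)/2}(1-u)^{-1/2}e^{-zu/2}$ and $F=u(1-u)Q\varpi$. Then $F(0)=F(1)=0$, and $F'/\varpi$ is a polynomial of degree at most $p$. Extend $\varphi_0=F'$ to a basis $\varphi_0,\dots,\varphi_p$ of $\varpi\cdot\{\text{polynomials of degree}\le p\}$. By Vandermonde's formula, the inner product in question is a multiple of
$$\int_0^1dx_0\,F(x_0)\int_{x_1<\dots<x_p}\det[\varphi_r(x_i)]_{i,r=0}^p\,dx_1\cdots dx_p .$$
Expand along the column $r=0$. The term $i=0$ vanishes because $\int FF'=0$. In each other term, integrate $x_i$ between its neighbors and call the remaining ordered variables $u_1<\dots<u_{p-1}$. These terms add up to $2\sum_i(-1)^iF(u_i)$ times the determinant of $\varphi_1,\dots,\varphi_p$ at $(x_0,u_1,\dots,u_{p-1})$.

Now merge $x_0$ and the $u_i$ into $v_1<\dots<v_p$. The integrand becomes
$$2\det[\varphi_r(v_i)]_{i,r=1}^p\sum_{i\ne i'}(-1)^{i+i'-1}\operatorname{sgn}(i-i')F(v_i)F(v_{i'}),$$
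which is zero by antisymmetry. This proves the orthogonality.

Take $x$ and $\tilde x$ independent. The divided difference $\sum_i\mathcal P(\tilde x_i)/\prod_{r\ne i}(\tilde x_i-\tilde x_r)$ has mean zero. Indeed, the squared Vandermonde product divided by the $i$th denominator is a polynomial of degree $p-2$ in $\tilde x_i$. Evaluating the divided difference from the top three coefficients of $\mathcal P$ gives
$$\mathrm E_z\Big[\tfrac12\big(\tilde T^2+\textstyle\sum\tilde x_i^2\big)-T\tilde T+\tfrac12\big(T^2-\sum x_i^2\big)\Big]=0 .$$
With $\chi=\mathrm E_z(T-\tilde T)$, this says $\mathrm E_z(T-\tilde T)^2=\chi-\mathrm E_z(A-\tilde A)$. The left side equals $\chi^2-2\chi'+3\mathrm{Var}_z\tilde T$. Applying (16) to the right side, we obtain
$$2z\chi'=z\chi^2-(z+N+2)\chi+N+1+\mathrm E_z\tilde T-3y .$$
This is (17). Finally, (18) follows from $(\ln M_1)'=-\frac12\mathrm E_zT$. ∎

## Appendix B. The Complex Laplace Transform

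Rescaling (1) shows that $L$ is the distribution function of the largest of $k$ points in the Laguerre unitary ensemble with weight $u^ae^{-u}$. We use two published facts. The first is the Painlevé V equation ([17]; see also [18, Section 2]), which in our notation reads
$$(zy')^2=\big(H+(z-N)y+2y^2\big)^2-4y^2(k-y)(l-y).\tag{19}$$
The second is that $L(z_*+\xi\Delta)\to F_2(\xi)$ as $k\to\infty$, for arbitrary $l\ge k$ [19, Theorem 1.4].

In the appendices, $\xi=(z-z_*)/\Delta$. We repeatedly use
$$h^2/N\asymp p,\qquad \Delta/h\to0,\qquad h\Delta/z_*=z_*/\Delta^{2}\cdot 1\to\infty .$$

### 1) A monotone form of the equation

We have $y\le\mathrm E_0\tilde T=h^2/N$, with equality at $z=0$. In logarithmic coordinates, the ordered Laguerre density is log-concave. By Prékopa's theorem that marginals of log-concave functions are log-concave [20], $\ln L$ is concave in $\ln z$. Hence $y\ge0$.

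Concavity also allows the limit $L\to F_2$ to be differentiated:
$$\frac\Delta{z_*}H\to\frac{F_2'}{F_2}\ \text{ locally uniformly},\qquad \frac{\Delta^2}{z_*}\,y\,d\xi\to q^2d\xi\ \text{ weakly on bounded intervals}.\tag{20}$$

At a zero of $y$ we would have $y'=0$, and (19) would contradict $H>0$. So $y>0$. The bracket in (19) then never vanishes, and it is positive at $z=0$. Write a dot for $z\,d/dz$, and put
$$v=\dot y/y,\qquad \lambda=\lambda(y,v)=\sqrt{v^2+4(k-y)(l-y)}.$$
Equation (19) becomes $H=y(\lambda+N-z-2y)$. Since $y$ is analytic and nonconstant, differentiating (19) gives
$$z=\Xi(y,v,\dot v),\qquad \Xi(y,v,v_1):=\lambda+N-4y+\frac{v_1-2y(N-2y)}\lambda.\tag{21}$$
The function $\Xi$ increases with $v_1$. It decreases with $y\in(0,h^2/N]$ whenever $v_1\le2h^2$, because $\partial_y\lambda<0$ and
$$\partial_y\Xi=\frac{\partial_y\lambda}{\lambda^2}\,(v^2+4h^2-2Ny-v_1)-4-\frac{2N-8y}\lambda<0 .$$

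### 2) The approximate solution

In the parametrization (6), put $y_0=g\varepsilon=N/2-\kappa(1+w^2)/4$. Then $dy_0/d\kappa=-g$, and $y_0$ vanishes at $\kappa=z_*$. Hence $\varepsilon>0$ on $[N,z_*)$. Also $dz/d\kappa=\bar\varepsilon/(2g\kappa)>0$, so $\kappa$ may be regarded as a function of $z\in[0,z_*)$. Primes denote $d/dz$.

With $T_0=g(\varepsilon+zg)$, direct calculation gives
$$\begin{gathered}\lambda_0:=\lambda(y_0,0)=2\kappa g,\qquad \Xi(y_0,0,0)=z,\qquad g'=w^2g/\bar\varepsilon,\qquad T_0'=-g^2,\\ h^2=g(\kappa\varepsilon+z^2g),\qquad y_0(\lambda_0+N-z-2y_0)=g\varepsilon^2=h^2-zT_0 .\end{gathered}\tag{22}$$
Put $d=|z-z_*|$ and $\bar d=d+h$. Since $\bar\varepsilon=\kappa-zw^2\ge4g\kappa$, we have $0<\kappa'\le\frac12$. Therefore $d/2\le\varepsilon\le d$ and $2h-d/2\le\kappa-N\le2h$. Combining these with (22), and writing $v_0=\dot y_0/y_0=-z\kappa'/\varepsilon$, we get
$$\begin{gathered}\varepsilon\asymp d,\quad \bar\varepsilon\asymp\bar d,\quad g\asymp\frac{h^2}{N\bar d},\quad \kappa'\asymp\frac{h^2}{\bar d^2},\quad \Big|\frac{g'}g\Big|+\Big|\frac{\kappa''}{\kappa'}\Big|\lesssim\frac1{\bar d},\\ \lambda_0\asymp\frac{h^2}{\bar d},\qquad |v_0|\asymp\frac{zh^2}{d\bar d^2},\qquad |\dot v_0|\lesssim\frac{N|v_0|}d .\end{gathered}\tag{23}$$
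All implied constants are absolute. Define
$$\hbar=\frac N{d^{3/2}\bar d^{1/2}}\le|\xi|^{-3/2},\qquad \eta=\frac{Nz}{d^2\bar d}.$$

**Lemma 2.** *There is an absolute constant $X_0$ such that, for large $k$, all $l\ge k$, and $0\le z\le z_*-X_0\Delta$,*
$$|y-y_0|\lesssim\eta|y_0'|,\qquad H=g\varepsilon^2+\frac{y_0v_0^2}{2\lambda_0}+O\Big(\frac{\hbar z}d\Big).\tag{24}$$

*Proof.* We compare $y$ with $y_\pm(z)=y_0(z\mp C\eta)$, choosing first $C$ and then $X_0$ large. Let $v_\pm=\dot y_\pm/y_\pm$.

We have $\eta\lesssim\hbar^2\min(z,d)$, $|\eta'|\lesssim\hbar^2$ and $|\eta''|\lesssim\hbar^2/d$. So $y_\pm$ are well defined, and $v_\pm,\dot v_\pm$ obey the bounds (23) with constants independent of $C$. In particular, $|\dot v_\pm|\lesssim N^2/\Delta^2=o(h^2)$.

For $y_-\le y\le y_+$, the definition of $\Xi$ and (23) give
$$|\Xi(y,v,v_1)-\Xi(y,0,0)|\lesssim\frac{v^2\bar d^2/h^2+|v_1|}{\lambda(y,v)}.\tag{25}$$
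Hence $\Xi(y_\pm,v_\pm,\dot v_\pm)=z\mp C\eta+O(\eta)$. For $z>0$, this is less than $z$ for $y_+$ and greater than $z$ for $y_-$.

Next we check the endpoints. At $z=0$ we have $y=y_\pm$. On the interval $-X_0\le\xi\le-X_0+1$,
$$\frac{\Delta^2}{z_*}y_0\to\frac{|\xi|}2,\qquad \frac{y_\pm}{y_0}=1\pm\frac{CN}{z_*}|\xi|^{-3}+o(1),\qquad \frac N{z_*}\ge\frac12 .$$
By (20), the expansion of $q^2$ and the mean value theorem, this interval contains a point $z_1$ at which $y/y_0=1+O(X_0^{-3})$. Thus $y_-\le y\le y_+$ at $z_1$.

Suppose $\ln(y/y_+)$ had a positive maximum in $(0,z_1)$. At that point $v=v_+$ and $\dot v\le\dot v_+$, so
$$z=\Xi(y,v,\dot v)\le\Xi(y,v_+,\dot v_+)\le\Xi(y_+,v_+,\dot v_+)<z,$$
a contradiction. The argument for $y_-$ is symmetric. This proves the first estimate.

To control $v$, take an interval of length $\ell=\hbar d/N$ in $\ln z$, ending at the given point. The quantities in (23) keep their orders of magnitude on it, and $|\ln(y/y_0)|\lesssim\hbar\ell|v_0|$. So $|v-v_0|\lesssim\hbar|v_0|$ at some point of the interval. As long as $|v|\le2|v_0|$, equations (21) and (25) give
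$$|\dot v|=\lambda\,|z-\Xi(y,v,0)|\lesssim\lambda\eta+v^2\bar d^2/h^2\lesssim N|v_0|/d .$$
By continuity, $v=v_0(1+O(\hbar))$ on the whole interval.

Finally, split $H$ as
$$H=y\big(\lambda(y,0)+N-z-2y\big)+y\big(\lambda(y,v)-\lambda(y,0)\big).$$
The first term has $y$-derivative $\Xi(y,0,0)-z$, which is $O(\eta)$ between $y_-$ and $y_+$. So it equals $g\varepsilon^2+O(\eta^2|y_0'|)$. The second term is $(1+O(\hbar))\,y_0v_0^2/(2\lambda_0)$. By (23), $\eta^2|y_0'|\lesssim\hbar^2z/d$ and $y_0v_0^2/\lambda_0\lesssim z/d$. ∎

### 3) Integration

We have $\ln M=\int_0^z(H-h^2)\,dz/z$ and $\int_0^z\hbar\,dz/d\lesssim\hbar$. By (22), $\int_0^zT_0\,dz=zT_0+\int_0^zzg^2dz$. The remaining integrals are evaluated by the identities
$$\frac{d}{d\kappa}\Big(\frac{z^2g^2}2-\int_0^zzg^2dz\Big)=\frac{a^2(\kappa-N)^2}{2\kappa(\kappa^2-a^2)}=\frac{k^2}{\kappa-a}+\frac{l^2}{\kappa+a}-\frac{N^2}{2\kappa},$$
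$$\frac{y_0v_0^2}{2\lambda_0z}=\frac{\kappa'}8\Big(\frac1\varepsilon-\frac1{\bar\varepsilon}\Big),\qquad \frac{d\ln(g\varepsilon)}{d\kappa}=-\frac1\varepsilon,\qquad \frac{d\ln(\kappa^2g\bar\varepsilon)}{d\kappa}=\frac3{\bar\varepsilon}.$$
Hence, for $\xi\le-X_0$,
$$\ln M=\ln\Pi-zT_0-\tfrac12z^2g^2+O(\hbar).\tag{26}$$

## Appendix C. The Real Laplace Transform

Put $R=\sqrt{\varepsilon\bar\varepsilon}$ for $z<z_*$, and $R=\sqrt{(z-N)^2-4h^2}$ for $z>z_*$. Let $j_0=R-2zR'/R$ and $u=j-j_0$. By (17),
$$4zu'+(j+j_0)u=\mathcal E:=\Omega-R^2-4(zR'/R)^2+8z(zR'/R)' .$$
On both sides of $z_*$ we have $R^2\asymp d\bar d$, $|R'/R|\lesssim1/d$ and $|(R'/R)'|\lesssim1/d^2$. So $z|R'|/R^2\le1/12$ for $|\xi|\ge X_0$, after enlarging $X_0$. Where in addition $j\ge0$, it follows that almost everywhere
$$4\Big(\frac{|u|}R\Big)'+\frac{|u|}{2z}\le\frac{|\mathcal E|}{zR}.\tag{27}$$
By (17), a positive $j$ stays positive as long as $\Omega>0$.

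### 1) The range $\xi\le-X_0$

Replacing $H$ and $y$ by $g\varepsilon^2$ and $y_0$ turns $\Omega$ into $R^2$. Lemma 2 therefore gives
$$|\Omega-R^2|+|\mathcal E|\lesssim Nz/d^2\lesssim\hbar^2R^2 .$$
Since $j(0)=j_0(0)=N$, we have $j>0$ in this range. Integrating (27) gives $|u|/R+\int_0^z|u|\,dz/z\lesssim\hbar$.

To integrate $R/z$, put
$$\gamma=\frac{4zg}{(\sqrt{\bar\varepsilon}+\sqrt\varepsilon)^2},\qquad P_\pm=\frac{1+\gamma\pm w(1-\gamma)}2 .$$
Then $R/z=g(1/\gamma-\gamma)$, $\kappa/z=P_+P_-/\gamma$, $N/z=\kappa/z-2g$ and $a/z=w\kappa/z$. Differentiating separately in $w$ and $\gamma$ shows that
$$(R/z)'+(N/z)(\ln\gamma)'+(a/z)\big(\ln(P_+/P_-)\big)'=0 .$$
So $R+N\ln\gamma+a\ln(P_+/P_-)$ is a primitive of $R/z$.

The bracket multiplying $\nu$ in (7) equals $(N+z-R)/(2z)$. Equations (18) and (26) now give, for both fields,
$$\ln M_\beta=\alpha\ln\Pi+\nu\ln\Upsilon-\alpha z\tau-\tfrac12\alpha z^2g^2+O(\hbar).\tag{28}$$
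By construction, the explicit part of (28) has derivative $-\alpha\tau+O(1/d)$.

### 2) Bounded $\xi$

We first justify (4). Since $\xi+3q^2\to+\infty$ as $\xi\to-\infty$, the solutions bounded at $-\infty$ form a line and decay superexponentially there. Suppose a nonzero such solution vanished at a point $\xi_1$, or decayed at $\xi_1=+\infty$. Integration by parts would give
$$0=\int_{-\infty}^{\xi_1}\big(4f'^2+(\xi+3q^2)f^2\big)=\int_{-\infty}^{\xi_1}\big(3f'^2+(f'-fq'/q)^2+q^2f^2\big)>0 .$$
So it has constant sign and grows at $+\infty$. There the equation is a rapidly decaying perturbation of Airy's equation. The normalization in (4) is therefore possible, and $f'/f\sim\sqrt\xi/2$.

By (17), $\hat f=\exp\int j\,dz/(4z)$ satisfies $(z\partial_z)^2\hat f=\Omega\hat f/16$. By (20), the measures $(\Delta/z_*)^2\,\Omega\,d\xi/16$ converge weakly to $\frac14(\xi+3q^2)\,d\xi$, with locally bounded total variation.

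Normalize $\hat f=1$ at $\xi=-X_0$. Its $\xi$-derivative there is bounded, by part 1. The integral form of the equation and Gronwall's inequality show that every subsequence has a further subsequence converging in $C^1_{\rm loc}$ to a solution of the differential equation in (4). The limit is nonnegative and nondecreasing for $\xi\le-X_0$, so it is a multiple of $f$. Hence
$$\frac{\Delta\,j}{4z}\to\frac{f'}f\qquad\text{locally uniformly in }\xi.\tag{29}$$

### 3) The range $\xi\ge X$

Fix a large $X$. At $\xi=X$ we have $\Delta R/(4z)\to\sqrt X/2$. By (29), $j>0$ there, and $\limsup|u|/R$ tends to zero as $X\to\infty$.

Beyond this point $\Omega-R^2=4H+12zy>0$, so $j$ stays positive. Moreover,
$$\int_z^\infty\frac{|\mathcal E|}{zR}\,dz\lesssim\frac{|\ln L(z)|+H(z)}{R(z)}+\frac1\xi .$$
By (20) and (27), $\limsup\int_{\xi\ge X}|u|\,dz/z$ tends to zero as $X\to\infty$.

From (15) and (18),
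$$(\ln L_1)'=\tfrac12(\ln L)'+\frac{j+N+2-z}{4z}.\tag{30}$$
Let $W=\Psi(\omega)(1-\omega^2)^{-1/2}$. Then $W=(z/R)^{1/2}e^{\Theta/2}$, where
$$\Theta=k\ln\big(1+\omega\sqrt{l/k}\big)+l\ln\big(1+\omega\sqrt{k/l}\big)-h\omega,\qquad \Theta'=-\frac{h\omega}z=\frac{R+N-z}{2z}.$$
Thus $(\ln W)'=(j_0+N+2-z)/(4z)$ and $W(\infty)=1$. It follows that $\limsup\sup_{\xi\ge X}|\ln(L_1/W)|$ tends to zero as $X\to\infty$.

Write $U(z)=\Psi(1)\,(h\Delta/2z_*)^{1/2}(z/z_*)^{N/4}e^{-(z-z_*)/4}$. Integrating $\Theta'$ from $z_*$ shows that $W\sim U\,X^{-1/4}e^{X^{3/2}/3}$ at $\xi=X$. Now integrate (30) from $X$ back to a bounded $\xi$, use (29), and let $X\to\infty$. Altogether,
$$L_1\sim W\quad(\xi\to+\infty),\qquad\qquad L_1\sim U\sqrt{F_2}\,f\quad(\xi\text{ bounded}).\tag{31}$$

## Appendix D. Proof of Theorem 1

We invert the Laplace transform by exponential tilting, in the manner of Bahadur and Rao [21]. Identity (16) supplies the necessary local limit theorem.

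**Lemma 3.** *Let $z\ge0$, $\tau$ and $\sigma>0$ vary with $(n,p)$. Put $s=\alpha z$ and $b=pm-n\tau$. Suppose that*
$$\ln\frac{M_\beta(z+u/(\alpha\sigma))}{M_\beta(z)}=-\frac{u\tau}\sigma+\frac{u^2}2+o(1)\tag{32}$$
*for bounded $u\ge-s\sigma$. Suppose also that either $s\sigma$ is bounded, or*
$$s\sigma\to\infty,\qquad \frac b{n\sigma}\to\infty,\qquad \mathrm E_zS^2\lesssim\Big(\frac b{z\sigma}\Big)^2.\tag{33}$$
*Then, for $r=\tau+O(\sigma)$,*
$$V(r)\sim M_\beta(z)\,e^{s\tau+s^2\sigma^2/2}\,\Phi\Big(\frac{r-\tau}\sigma-s\sigma\Big).\tag{34}$$
*Under (33), also $V(r')\lesssim V(r)e^{-s(r-r')}$ for all $r'\le r$.*

*Proof.* By (32) and the continuity theorem, applied after tilting by $u=1$, the variable $Z=(T-\tau)/\sigma$ is asymptotically standard normal under $\mathrm E_z$. We have $V(r)=M_\beta e^{s\tau}\mathrm E_z[e^{s\sigma Z};T\le r]$. This proves (34) when $s\sigma$ is bounded.

Assume (33). Then (32) holds for both signs of $u$, so $\mathrm E_z|Z|=O(1)$. Since $zA=pm-nT-S/\alpha$, it follows that $\mathrm E_z|zA/b-1|\to0$.

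Put $J(r)=\mathrm E_0[pm-nT;\,T\le r]$ and $\psi(r)=sJ(r)e^{-sr}/(bM_\beta)$. Applying (16) to functions of $T$, first at $0$ and then at $z$, gives
$$\psi(r)\,dr=\mathrm E_z[zA/b;\,T\in dr],\qquad \psi'(r)\,dr=\mathrm E_z[zS/b;\,T\in dr].$$
By the first identity, $\sigma\psi(\tau+\sigma u)\,du$ converges weakly to the normal law. By the second identity and Cauchy–Schwarz,
$$\sigma|\psi(r_2)-\psi(r_1)|\lesssim{\Pr}_z(r_1<T\le r_2)^{1/2}.$$
So the functions $\sigma\psi(\tau+\sigma u)$ are uniformly bounded and asymptotically equicontinuous. They therefore converge locally uniformly to $\Phi'(u)$. For $r=\tau+\sigma u$ with $u$ bounded, this gives
$$J(r)\sim\frac{bM_\beta e^{sr}\Phi'(u)}{s\sigma},\qquad J(r')\lesssim J(r)e^{-s(r-r')}.$$
Finally,
$$V(r)=\frac{J(r)}{pm-nr}-n\int_0^r\frac{J(r')\,dr'}{(pm-nr')^2}.$$
The second term is smaller than the first by a factor $O(n/(sb))=o(1)$. So $V(r)\sim J(r)/b$, which is (34) by Mills' ratio. The last assertion follows from $V(r')\le J(r')/(pm-nr')$. ∎

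To check (33), take $\varphi=S$ in (16):
$$\mathrm E_zS^2=\alpha\,\mathrm E_z\Big[(n-z)A+2z\sum x_i(1-x_i)^2\Big].$$
With $Y=p-T$, we have $A\le Y$ and $\sum x_i(1-x_i)^2\le\min(A,\,Y-A)$. Also $z\mathrm E_zA=n\mathrm E_zY-p^2=\bar b$, where $\bar b=pm-n\mathrm E_zT$. Hence
$$\mathrm E_zS^2\lesssim p^2+\frac{(z-n)_+\,\bar b}n\quad(z\le4n),\qquad\qquad \mathrm E_zS^2\lesssim pm\quad(z>4n).\tag{35}$$
Once (32) and the first two conditions in (33) hold, $\bar b\sim b$.

**Cases (i) and (ii).** Take
$$z=pm/\delta^2,\qquad \sigma=\delta^2/\sqrt{t/2},\qquad \tau=\delta^2+\nu h\omega/z,$$
where $\omega$ is read as $1$ in case (ii). Then $s\sigma=\sqrt{t/2}$.

The increment of $z$ in (32) is $O(z/h)$. It changes $\xi$ by $o(1+|\xi|)$, and in case (i) it changes $\omega$ by $o(1)$. The factor $z^{-t/2}$ in $M_\beta$ contributes $-u\delta^2/\sigma+u^2/2+o(1)$. The factor $L_2$ contributes $o(1)$. By (31), the factor $L_1$ contributes $-uh\omega/(z\sigma)+o(1)$. This proves (32).

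Here $z-n\gtrsim h$ and $\sigma\asymp h/z$. Therefore
$$b\sim\frac{pm(z-n)}z,\qquad \frac{n\sigma}b\lesssim\frac1p,\qquad \frac b{z\sigma}\asymp\frac{h(z-n)}z\gtrsim p,$$
and (35) gives (33). Since $(\tau-\delta^2)/\sigma=\nu\omega/\sqrt2+o(1)$, equation (34) and Stirling's formula yield
$$V(\delta^2)\sim c\,\delta^tL_\beta(z)\,e^{-\nu\omega^2/4}.$$
Now (10) and (11) follow from the Tracy–Widom limit for $L_2$ and from (31).

**Case (iii).** By (22) and the form $(N+z-R)/(2z)$ of the bracket in (7), we have $\tau\le(pm+h)/z$. Hence $pm/\tau\ge z-o(\Delta)$. For each fixed $X$, it follows that eventually $\tau<\delta^2$ at $z=z_*-X\Delta$. So the value $\kappa$ in the theorem exists, and its $z$ satisfies $d/\Delta\to\infty$.

Take this $z$, take $\tau$ from (7), and put $\sigma=g/\sqrt\alpha$. By (23),
$$gd\gtrsim\min(h^2/N,\ h\Delta/N)\to\infty .$$
The increment of $z$ in (32) is thus $O(1/g)=o(d)$. Over that increment $g$ changes by a factor $1+o(1)$, and $\tau'=-g^2+O(g/d)$. So (28) gives (32).

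Passing to a subsequence, we may assume that $s\sigma=\sqrt\alpha\,zg$ is bounded or tends to infinity. In the latter case, (22) gives
$$b=zg^2(\varepsilon+2zg)+O(ng),$$
and the main term is of order $zg^2\bar d$. Recall that $g\bar d\asymp p$. The ratio $ng/(zg^2\bar d)$ is $O(1/p)$ if $z\ge N/2$, and $O(1/(zg))$ otherwise. Thus $b/(n\sigma)\to\infty$ and $b/(z\sigma)\asymp p$. Since $(z-n)_+\le2h$, we also have $(z-n)_+b/n\lesssim(g\bar d)^2\asymp p^2$. So (35) gives (33).

Substituting (28) into (34) gives (12), because $zg=(\kappa-N)/2$. The only situation not covered is $\kappa=N$ with $(\delta^2-\tau)/g\to\infty$. There both sides of (12) tend to one, by the asymptotic normality of $Z$. ∎

## Appendix E. Proof of Theorem 3

We first note that $V(r_K)\to0$ forces $s\sigma\to\infty$. Otherwise, (32) at $u=-s\sigma$ and (34) would bound $V(r_K)$ away from zero along a subsequence. Lemma 3 therefore gives
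$$KV(r_K+u/s)\to e^u\ \text{ for fixed }u,\qquad KV(r_K+u/s)\lesssim e^u\ \text{ for all }u\le0.\tag{36}$$
By monotonicity of $V$, any $r$ with $KV(r)\to1$ satisfies $r=r_K+o(1/s)$. This proves the last assertion of the theorem.

The union bound and (36) give the lower bound:
$$D^*(K)\ge\int_0^{r_K}(1-KV)\,dr=r_K-\frac{1+o(1)}s .$$

For the upper bound, a code of $K$ independent uniform planes has mean distortion $\int_0^p(1-V)^Kdr$. By (36), this equals $r_K$ plus
$$\frac1s\left(\int_0^\infty e^{-e^u}du-\int_{-\infty}^0\big(1-e^{-e^u}\big)du+o(1)\right)=-\frac{\gamma_E+o(1)}s,$$
provided that large positive $u$ contribute negligibly.

To verify this, allow real $K$ and put $\zeta_K=r_{K/2}-r_K$. By (36), $\zeta_{K/2}\sim\zeta_K\sim(\ln2)/s$ along every sequence with $p,K\to\infty$. So there is a constant $K_0\ge4$ such that $\zeta_{K/2}\le2\zeta_K$ whenever $K\ge K_0$ and $p$ is large.

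Halve $K$ repeatedly until reaching $K'\in[K_0,2K_0)$. Asymptotic normality at $z=0$ gives $\zeta_{K'}\asymp p/n$. By (35) at $z=0$, $\mathrm{Var}\,T\lesssim(p/n)^2$. Hence
$$\int_{r_{K'}}^p(1-V)\,dr\lesssim p/n\lesssim K\zeta_K .$$
For each fixed $I$, it follows that
$$\int_{r_{K/2^I}}^p(1-V)^Kdr\lesssim\zeta_K\Big(\sum_{i\ge I}2^ie^{-2^i}+Ke^{-(K-1)/(2K_0)}\Big).$$
Letting $K\to\infty$ and then $I\to\infty$ completes the proof. ∎
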